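\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\qp}{\mathbb Q_p}
\newcommand{\zp}{\mathbb Z_p}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CP}{\mathcal P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
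\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title{Fields trace definable in the $p$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to trace equivalence, the infinite fields that are trace definable in the theory of $\mathbb Q_p$: each of them is trace equivalent to $\mathbb Q_p$, and is elementarily equivalent to a Hahn field over a finite extension of $\mathbb Q_p$. No algebraically closed field is trace definable in $\mathbb Q_p$, even locally. In fact, the algebraic sets over an infinite field $F$ are traces of $p$-adic semialgebraic sets exactly when $F$ has a place to a finite extension of $\mathbb Q_p$. The proof uses Ramsey theory and NIP to extract $\mathbb Q_p$-valued additive functions from an arbitrary encoding of addition.
\end{abstract}

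\maketitle
\tableofcontents

\section{Introduction}

Trace definability, introduced by Walsberg (\cite{WalP}, \cite{WalNotes}, \cite{WalI}), is what remains of interpretability when the copy of a structure is not required to have a definable universe. A structure $\mathcal M$ is \emph{trace definable} in a theory $T$ if there are $\mathcal N\models T$ and a map $\tau:M\to N^k$ such that every definable subset of every $M^n$ is the preimage, under $\tau$, of a definable subset of $N^{kn}$. It is \emph{locally} trace definable if $\tau$ may depend on the definable set. Two structures are \emph{trace equivalent} if each is trace definable in the theory of the other.

An infinite field interpretable in $\qp$ is a finite extension of $\qp$, \cite{HHP}. The proof depends on generic differentiability of definable functions. For traces this tool is not available, since $\tau$ is an arbitrary function and the field operations need not be induced by definable maps. As far as we know, it was open even whether $\mathbb C$ is trace definable in $\Th(\qp)$. Our main theorem (Theorem \ref{T:main} below) is:

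\begin{introtheorem}\label{T:1}
Let $F$ be an infinite field, locally trace definable in $\Th(\qp)$.
\begin{enumerate}
\item $F$ has characteristic $0$ and has a definable valuation ring $\CO_F$ with $\CO_F/p\CO_F$ finite and non-zero. In particular, $F$ is not algebraically closed.
\item $\qp$ is trace definable in $\Th(F)$.
\item If $F$ is trace definable in $\Th(\qp)$, then $F$ is trace equivalent to $\qp$. Moreover, $F\equiv L((t^\Gamma))$ for a finite extension $L$ of $\qp$ and an ordered abelian group $\Gamma$ with all $\Gamma/n\Gamma$ finite, $n\geq 1$.
\end{enumerate}
\end{introtheorem}

Most of the work concerns a single polynomial equation, for which we obtain a necessary and sufficient condition. Call a relation $E\sub X_1\times\dots\times X_n$ \emph{traced} if there are $K\models \Th(\qp)$ and maps $\tau_i:X_i\to K^k$ such that $E$ is the preimage of a definable set under $\tau_1\times\dots\times\tau_n$.

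\begin{introtheorem}\label{T:2}
The following are equivalent for an infinite field $F$.
\begin{enumerate}
\item The ternary relation $y+y'=\lambda(x+x')+c$ between $(x,y),(x',y'),(\lambda,c)\in F^2$ is traced.
\item There is one map $\tau:F\to K^k$, with $K\models\Th(\qp)$, such that every algebraic subset of every $F^n$ is the preimage of a definable set under $\tau$.
\item $F$ has a place to a finite extension of $\qp$.
\item $F$ embeds in a field elementarily equivalent to a finite extension of $\qp$.
\end{enumerate}
\end{introtheorem}

The proof replaces differentiation by Ramsey theory. We fix a finitely generated group $U\le F^2$ and finitely many directions $D\le U$, and restrict $\tau$ to a large combinatorial cube built from $U$. For each $D$ we find a first monomial whose position in the tree of balls varies on the cube. On a suitable combinatorial line, the leading term of this variation is constant along $D$.

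The main difficulty is to show that this leading term is additive. It might instead be periodic, or be visible only in the value group. Periodic behaviour is excluded by applying NIP to the predicates for $n$-th powers (Proposition \ref{P:line}). The behaviour in the value group does occur, but it produces rational linear functionals of its own. In all, we obtain a subspace of $\Hom(U,\qp)$, of dimension bounded in terms of the formula alone, in which each $D$ has a non-zero annihilator (Proposition \ref{P:additive}). Such a space gives points of bounded degree over $\qp$ on projective models of the finitely generated subfields of $F$, and hence a place.

\begin{remark}
The argument also shows that addition in an infinite vector space over a finite field is not traced (Corollary \ref{C:vector}). This is what makes the valuation in Theorem \ref{T:1} definable.
\end{remark}

\begin{remark}
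We do not determine which groups $\Gamma$ occur in Theorem \ref{T:1}(3). Nor do we claim that $\CO_F$ is henselian when $F$ is only locally trace definable.
\end{remark}

\vspace{.2cm}

\noindent{\bf Previous work.} Fields definable in $\qp$ were classified by Pillay, \cite{Pil}. The interpretable case is due to Halevi, Hasson and Peterzil, \cite{HHP}, and was also announced by Alouf, Fornasiero and Kaplan. The general plan of reducing to one variable, and then representing the field on a space of linear approximations, comes from \cite{HHP}. Walsberg showed that all finite extensions of $\qp$ are trace equivalent. He also showed that the structure induced on the set of $p$-adic balls is trace equivalent to $\qp$ although it interprets no infinite field, \cite{WalP}, \cite{WalNotes}. So results on interpretable fields do not by themselves restrict trace definable ones.

Two general obstructions to trace definability in $\qp$ were known, see \cite{WalNotes}. Finiteness of dp-rank is preserved, so Johnson's classification of dp-finite fields, \cite{Joh}, applies. The strong Erd\H{o}s--Hajnal property is preserved as well, which excludes positive characteristic by the work of Chernikov and Starchenko, \cite{CS}. Neither separates $\qp$ from $\Rr$, in which $\mathbb C$ is interpretable.

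\section{Preliminaries and Notation}

\subsection{The $p$-adic field}
We work in a $(2^{\aleph_0})^+$-saturated elementary extension $K$ of $\qp$, with valuation $v$ and valuation ring $\CO$. We write $|a|\le |b|$ for $v(a)\geq v(b)$. The standard part map $\st:\CO\to\zp$ is the ring homomorphism with kernel $\bigcap_m p^m\CO$ fixing $\zp$. Note that $\CO[1/p]=\qp+\CO$.

The \emph{$n$-class} of $a\in K$ is the set $a(K^\times)^n$. There are finitely many $n$-classes, and each meets $\qp$. By Hensel's lemma, an element of standard part $1$ is an $n$-th power for every $n\geq 1$.

\begin{fact}\label{F:qp}
\begin{enumerate}
\item \cite{Mac} For every formula $\phi(x)$ without parameters there are $n\geq 1$ and $q_1,\dots,q_J\in\Zz[x]$ such that the truth value of $\phi(x)$ is determined by the $n$-classes of the $q_j(x)$.
\item (See \cite{DGL}.) $\Th(\qp)$ has dp-rank $1$. In particular it is NIP.
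\end{enumerate}
\end{fact}

\subsection{Trace definability}
The following results of Walsberg are used only in the last section. The \emph{Shelah completion} of a structure is its expansion by all externally definable sets.

\begin{fact}\label{F:trace}
\begin{enumerate}
\item \cite{WalI}, \cite{WalII} Trace definability is transitive, depends only on the theories, follows from interpretability, and preserves finiteness of dp-rank. Local trace definability preserves NIP.
\item \cite[Proposition 2.17]{WalII} An NIP structure is trace equivalent to its Shelah completion.
\item \cite{WalNotes} Every finite extension of $\qp$ is trace equivalent to $\qp$.
\end{enumerate}
\end{fact}

\subsection{Combinatorial subspaces}
Let $A$ be a finite set. A word of length $N$ in the letters of $A$ and $n$ variables, in which every variable occurs, defines an injection $\Sigma:A^n\to A^N$ by substitution. We call $\Sigma$, and also its image, a \emph{subspace} of dimension $n$. A \emph{line} is a subspace of dimension $1$. A map $\pi$ with domain $A$ is applied to words letter by letter, leaving the variables unchanged.

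\begin{fact}[Hales--Jewett \cite{HJ}, Graham--Rothschild \cite{GR}]\label{F:GR}
Given $A$, $n$ and $c$, the following holds for all large $N$. For every $c$-colouring of the points of $A^N$ there is an $n$-dimensional subspace whose points all have the same colour. The same is true for colourings of lines.
\end{fact}

The next lemma is a form, for cubes, of the familiar fact that in an NIP theory one element cannot interact with every term of an indiscernible sequence.

\begin{lemma}\label{L:NIP}
Fix $A$, $n$, $c$, finitely many formulas $\theta_i(s;t)$ over $\qp$, and maps $\pi_i$ with domain $A$. The following holds for all large $N$. Suppose we are given maps $\sigma_i:A^N\to K^{|s|}$, a $c$-colouring of the lines of $A^N$, and for each line $\Lambda$ tuples $b_i(\Lambda)\in K^{|t|}$, where $b_i(\Lambda)$ depends only on $\pi_i(\Lambda)$. Then there is an $n$-dimensional subspace whose lines all have the same colour, such that for each of its lines $\Lambda$ and each $i$, the truth value of
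\[\theta_i(\sigma_i(\Lambda(a));b_i(\Lambda)),\qquad a\in A,\]
depends only on $\pi_i(a)$.
\end{lemma}
\begin{proof}
By NIP we may increase $n$ so that for no $i$ and no $b_1,\dots,b_n$ are all $2^n$ patterns of truth values of the $\theta_i(s;b_j)$ realized. Refine the colouring by recording, for each $i$, the set of $a$ satisfying the displayed formula. Let $\Sigma$ be an $n$-dimensional subspace whose lines have the same refined colour.

Suppose that, for these lines, the $i$-th formula holds at $a$ and fails at $a'$, where $\pi_i(a)=\pi_i(a')$. For $w\in\{a,a'\}^n$ and $j\le n$, let $\Lambda_{w,j}$ be the line of $\Sigma$ obtained by replacing the $j$-th letter of $w$ by the variable. The word $\pi_i(\Lambda_{w,j})$ does not depend on $w$, so neither does $b_j:=b_i(\Lambda_{w,j})$. But $\theta_i(\sigma_i(\Sigma(w));b_j)$ holds exactly when $w_j=a$. This contradicts the choice of $n$.
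\end{proof}

\subsection{The setting}
A \emph{configuration} is a pair $(U,\CD)$, where $U$ is either $\Zz^d$ or a finite abelian group, and $\CD$ is a finite set of proper subgroups of $U$.

\begin{definition}
A formula $\phi(s,s',t)$ without parameters \emph{presents} $(U,\CD)$ if for every $N$ and every finite $X\sub U^N$ there are maps $\tau,\tau':X\to K^{|s|}$ and, for each $D\in\CD$ and each coset $\xi$ of $D^N$ meeting $X+X$, a tuple $t_{D,\xi}$ such that
\[K\models\phi(\tau(u),\tau'(u'),t_{D,\xi})\iff u+u'\in\xi\qquad (u,u'\in X).\]
\end{definition}

This condition involves finitely many tuples at a time, so it can be checked in any model of $\Th(\qp)$. Parameters can always be absorbed into $t$.

\textbf{In Sections \ref{S:arrays} and \ref{S:line} we fix a formula $\phi$ presenting $(U,\CD)$, and a finite set $C\sub U$ which contains $0$ and generates $U$.} Let $n_\phi$ and $q_1,\dots,q_J$ be given by Fact \ref{F:qp}(1). Let $\mu_1=1,\mu_2,\dots,\mu_R$ list $1$ and the other monomials in $(s,s')$ occurring in the $q_j$. The number $R$ depends only on $\phi$. For a subfield $B\sub K$, let $V(B)$ be the $B$-span of $\mu_1,\dots,\mu_R$.

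Our alphabet is $A=C\times C$, so the points of $A^N$ are pairs $w=(u,u')$ with $u,u'\in C^N$. For $D\in \CD$ define $\pi_D:A\to U/D$ by $\pi_D(x,y)=x+y+D$. A \emph{$D$-fibre} of $A^N$ is a non-empty fibre of $\pi_D$. Since $C\not\sub D$, there are at least $2^N$ of them.

\section{Arrays and balls}\label{S:arrays}

In this section we reduce the study of $\phi$ to the position of one monomial in a tree of balls.

\subsection{Arrays}

\begin{definition}
An \emph{$N$-array} consists of maps $\tau,\tau':C^N\to K^{|s|}$ and, for each $D\in\CD$, a field $\qp\sub B_D\sub K$ and a tuple $t_{D,\xi}$ from $B_D$ for each $D$-fibre $\xi$ of $A^N$. Writing $f(w)=f(\tau(u),\tau'(u'))$ for $f\in V(K)$ and $w=(u,u')$, we require:
\begin{enumerate}
\item[(A1)] $\phi(\tau(u),\tau'(u'),t_{D,\xi})$ holds if and only if $(u,u')\in\xi$.
\item[(A2)] For $f,g\in V(B_D)$, the truth value of $|f(w)|\le|g(w)|$ depends only on $\pi_D(w)$.
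\end{enumerate}
\end{definition}

A subspace has the form $\Sigma(u,u')=(\Sigma_1(u),\Sigma_2(u'))$, and two points lie in the same $D$-fibre if and only if their images under $\Sigma$ do. Hence an array restricts to an array on every subspace, with the same fields $B_D$.

\begin{lemma}
There is an $N$-array for every $N$.
\end{lemma}
\begin{proof}
Treat the finitely many tuples $\tau(u)$, $\tau'(u')$, $t_{D,\xi}$ as variables, and put $\bar t_D=(t_{D,\xi})_\xi$. Consider the conditions (A1), together with the conditions saying, for each $D$ and each formula $\theta$ over $\qp$, that $\theta(\tau(u),\tau'(u');\bar t_D)$ is constant on each $D$-fibre.

These conditions are finitely satisfiable. Indeed, for $N'$ large, $\phi$ provides data satisfying (A1) on $A^{NN'}=(A^N)^{N'}$. A line $\Lambda$ over the alphabet $A^N$ is an $N$-dimensional subspace of $A^{NN'}$, and the tuple $\bar t_D$ of the data restricted to $\Lambda$ depends only on $\pi_D(\Lambda)$. So Lemma \ref{L:NIP} gives a line satisfying any finitely many of the conditions. By saturation they can all be satisfied. Take $B_D=\qp(\bar t_D)$.
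\end{proof}

Given an array, call a $B_D$-subspace $\CP\sub V(B_D)$ \emph{uniform} if for $f,g\in\CP$ the truth value of $|f(w)|\le|g(w)|$ is the same for all $w\in A^N$. We then simply write $|f|\le |g|$. An element of a uniform space vanishes everywhere or nowhere on $A^N$.

\begin{lemma}\label{L:gauge}
If $\CP$ is uniform, there are nowhere vanishing $h_1,\dots,h_{R'}\in\CP$, with $R'\le R$, such that for every nowhere vanishing $h\in \CP$ there are $i$ and $\kappa\in B_D^\times$ with $\st(h/\kappa h_i)=1$ on $A^N$.
\end{lemma}
\begin{proof}
Take a maximal family of nowhere vanishing $h_i\in\CP$ with $|h_i|\neq|\kappa h_j|$ for $i\ne j$ and $\kappa\in B_D$. Such a family is linearly independent, so it has at most $R$ members. Given $h$, there are $i$ and $\kappa$ with $|h|=|\kappa h_i|$. Multiplying $\kappa$ by an element of $\zp^\times$, we may assume that $\st(h/\kappa h_i)=1$ at one point. The inequalities $|h-\kappa h_i|\le|p^m\kappa h_i|$, for all $m$, then hold at that point, hence everywhere.
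\end{proof}

Let $j_D\geq 1$ be maximal such that the $B_D$-span $\CP_D$ of $\mu_1,\dots,\mu_{j_D}$ is uniform. The \emph{weight} of the array is $\sum_D j_D$.

\begin{lemma}\label{L:maximal}
There is $N_0\geq 1$ such that, if $N\geq N_0$, then in every $N$-array of maximal weight all $j_D$ are smaller than $R$. Moreover, restricting such an array to a subspace of dimension at least $N_0$ leaves each $j_D$ unchanged and gives an array of maximal weight.
\end{lemma}
\begin{proof}
Suppose that $j_D=R$ in some $N$-array, and apply Lemma \ref{L:gauge} to $V(B_D)$. For a $D$-fibre $\xi$, each $q_j(s,s',t_{D,\xi})$ either vanishes on $A^N$ or has, at every point, the same $n_\phi$-class as some $\kappa h_i$. By (A1), $\xi$ is determined by recording, for each $j\le J$, either that $q_j$ vanishes, or the index $i$ and the $n_\phi$-class of $\kappa$. Thus
\[2^N\le \big(R\,[K^\times:(K^\times)^{n_\phi}]+1\big)^J,\]
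which fails for large $N$.

Restriction cannot decrease any $j_D$. So the maximal weight of an $N$-array is a non-increasing function of $N$, and is eventually constant. The lemma follows.
\end{proof}

\subsection{Balls}
Fix an $N$-array of maximal weight, $N\geq N_0$, and $D\in \CD$. Put $f=f_D:=\mu_{j_D+1}$. We study $f$ through its best approximations by elements of $\CP_D$, much as in MacLane's theory of key polynomials, \cite{ML}. A \emph{$D$-ball}, or just a \emph{ball}, is a set
\[\beta(g,h)=\{w\in A^N:|(f-g)(w)|\le|h(w)|\},\qquad g,h\in\CP_D.\]
By (A2), balls are unions of $D$-fibres. If $\beta(g,h)$ meets $\beta(g',h')$ and $|h|\le|h'|$, then $|g-g'|\le|h'|$ holds at a common point, hence everywhere, and so $\beta(g,h)\sub\beta(g',h')$. A ball \emph{splits} a set $Y$ if it meets $Y$ without containing it.

\begin{lemma}\label{L:split}
Every subspace of dimension $N_0$ contains a line split by a $D$-ball.
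\end{lemma}
\begin{proof}
Otherwise no ball splits the subspace, because any two of its points are joined by a chain of lines. We show that $\CP_D+B_Df$ is then uniform on the subspace, contradicting Lemma \ref{L:maximal}.

After scaling, there are three kinds of inequalities to consider, with $g,g',h\in\CP_D$ and $b\in B_D^\times$. The first, $|f-g|\le|h|$, defines a ball. The second, $|h|\le|f-g|$, is always true if $h$ vanishes, and otherwise defines the complement of $\beta(g,ph)$.

The third is $|f-g|\le|b(f-g')|$. Put $h=g-g'$. If $h$ vanishes, the inequality holds exactly when $|b|\geq 1$ or $|f-g|\le |0|$. Suppose that $h$ vanishes nowhere. If $|f-g|>|h|$ then $|f-g|=|f-g'|\neq 0$, and the inequality says that $|b|\geq1$. If $|f-g|\le|h|$ then one of $|f-g|$, $|f-g'|$ equals $|h|$, and substituting gives an inequality of the first or second kind. Which case applies is itself decided by inequalities of the first two kinds.
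\end{proof}

\begin{lemma}\label{L:dichotomy}
If $Y\sub A^N$ is split by a ball, there are $g,h\in\CP_D$ satisfying one of the following.
\begin{enumerate}
\item[(a)] $h$ vanishes nowhere, $Y\sub\beta(g,h)$, and $(f-g)/h$ is not constant modulo $p$ on $Y$.
\item[(b)] $T:=Y\setminus\beta(g,h)$ is a non-empty proper subset of $Y$, and every ball meeting $T$ contains $Y$. If $h$ vanishes nowhere, then $(f-g)/h$ takes no value in $\CO[1/p]$ on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the balls splitting $Y$, choose $\beta=\beta(g,h)$ with $\beta\cap Y$ maximal, and let $T=Y\setminus\beta$.

Suppose that some ball $\beta'=\beta(g',h')$ meets $T$ and does not contain $Y$. By maximality $\beta'$ is disjoint from $\beta$, so $h''=g'-g$ satisfies $|h''|>|h|$ and $|h''|>|h'|$. The ball $\beta(g,h'')$ contains $\beta$ and $\beta'$, so by maximality it contains $Y$. Modulo $p$, the function $(f-g)/h''$ is $0$ on $\beta$ and $1$ on $\beta'$. Thus $g,h''$ satisfy (a).

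Otherwise, every ball meeting $T$ contains $Y$. If $(f-g)/h$ had a value in $\CO[1/p]$ at $w\in T$, then $w\in\beta(g+qh,h)$ for some $q\in\qp\setminus\zp$. This ball is disjoint from $\beta$, so it does not contain $Y$, a contradiction. Thus (b) holds.
\end{proof}

\section{Functions on a line}\label{S:line}

We now pass to standard parts on a single line. For a function $a$ on $A=C\times C$ and $x\in C$, define the function $\delta_xa$ on $C$ by
\[\delta_xa(y)=a(x,y)-a(x,0).\]
A \emph{$D$-square} is a non-empty proper subset of $A$ which is a union of $D$-fibres and has the form $P\times P$. Every union of $D$-fibres is symmetric. So a non-empty proper union of $D$-fibres $T$ is a $D$-square as soon as its non-empty columns $T_x=\{y:(x,y)\in T\}$ are all equal. We prove:

\begin{proposition}\label{P:line}
There is a $\qp$-subspace $\CH\sub\qp^A$ of dimension at most $R^2$ which contains, for each $D\in\CD$, a function $a$ of one of the following kinds.
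\begin{enumerate}
\item[(a)] $a$ is not constant, it factors through $\pi_D$, and there is $x_0\in C$ such that every $\delta_xa$ is either $0$ or $\delta_{x_0}a$.
\item[(b)] $a\neq 0$, and its support is contained in a $D$-square.
\end{enumerate}
\end{proposition}

We first prove this to finite precision.

\begin{lemma}\label{L:mod}
Let $m\geq1$. There is a submodule $H_m\sub\zp^A$, generated by $R^2$ elements, such that for each $D\in\CD$ some $a\in\zp^A$ is congruent modulo $p^m$ to an element of $H_m$ and satisfies one of the following.
\begin{enumerate}
\item[(a)] $a$ is not constant modulo $p$, it factors through $\pi_D$, and there is $x_0\in C$ such that every $\delta_xa$ is congruent modulo $p^m$ to $0$ or to $\delta_{x_0}a$.
\item[(b)] $a$ is not zero modulo $p$, and its support is contained in a $D$-square.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with an array of maximal weight and of very large dimension. For each $D$ apply Lemma \ref{L:gauge} to $\CP_D$, obtaining $h_{D,1},\dots,h_{D,R}$ (with repetitions if necessary). Call two of the $h_{D,i}$, possibly with different $D$, \emph{equivalent} if all values of their ratio lie in one coset of $1+p^m\CO$ in $K^\times$.

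\begin{claim}
After restricting to a subspace, of dimension as large as we wish, there are at most $R$ equivalence classes.
\end{claim}
\begin{claimproof}
For any $R+1$ of these polynomials fix a non-trivial relation $\sum c_jh_j=0$ in $V(K)$. At each point $w$, two non-zero terms of the relation have the same valuation. Colour $w$ by recording, for each relation, such a pair of terms and their ratio modulo $p^m$. The number of colours does not depend on the dimension, so Fact \ref{F:GR} applies. On a monochromatic subspace, among any $R+1$ of the polynomials two are equivalent.
\end{claimproof}

We denote the restricted cube by $A^N$. By Lemma \ref{L:maximal}, the restricted array has maximal weight and the spaces $\CP_D$ are unchanged.

For each $D$, and each line split by a $D$-ball, fix a pair $(g,h)$ as in Lemma \ref{L:dichotomy}. Let $\CB_D$ be the finite set consisting of these pairs and of the pairs $(g+qh,p^mh)$ for integers $0\le q<p^m$. For a $D$-fibre $\xi$, choose $(g_\xi,h_\xi)\in\CB_D$ with $\xi\sub\beta(g_\xi,h_\xi)$ and $|h_\xi|$ minimal, and put $f_\xi=f_D-g_\xi$. If there is no such pair, put $f_\xi=h_\xi=0$. In either case the set
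\[\beta_\xi=\{w:|f_\xi(w)|\le|h_\xi(w)|\}\]
contains $\xi$ and is either a ball or all of $A^N$. It is contained in every ball given by a pair in $\CB_D$ that contains $\xi$.

Put $n=mp^m(p-1)$. Every $n$-th power lying in $\CO$ is congruent to $0$ or $1$ modulo $p^m$. In the next claim we identify a line with $A$, and write $\xi(x,y)$ for the $D$-fibre of $A^N$ containing its point $(x,y)$.

\begin{claim}\label{C:invariance}
If $N$ is large enough, there is a line $\Lambda$ which, for every $D$, is split by a $D$-ball and has the following property. For all $i\le R$ and $y,y',y''\in C$, none of the following depends on $x\in C$:
\begin{enumerate}
\item whether $(x,y')\in\beta_{\xi(x,y)}$;
\item the $n$-class of $\Psi_x(y'):=f_{\xi(x,y)}(x,y')/h_{D,i}(x,y')$;
\item whether $|\Psi_x(y')-q\Psi_x(y'')|\le|p^m\Psi_x(y'')|$, for each integer $0\le q<p^m$.
\end{enumerate}
\end{claim}
\begin{claimproof}
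For $(u,u')\in A^N$, with $D$-fibre $\xi$, let $\sigma_D(u,u')$ consist of $\tau(u)$ and the coefficients of $f_\xi$ and $h_\xi$. For a line $\Lambda(x,y)=(\Lambda_1(x),\Lambda_2(y))$, let $b_D(\Lambda)$ consist of the tuples $\tau'(\Lambda_2(y'))$, $y'\in C$, and the coefficients of the $h_{D,i}$. Then $b_D(\Lambda)$ depends only on the image of $\Lambda$ under the second projection $\pi:C\times C\to C$.

The data in (1)--(3) are determined by the truth values, at $\sigma_D(\Lambda(x,y))$ and $b_D(\Lambda)$, of finitely many formulas over $\qp$. These formulas do not depend on $N$ or on the array. Apply Lemma \ref{L:NIP} to them, with the map $\pi$, colouring a line by the set of those $D$ for which it is split by a $D$-ball. We obtain a subspace of dimension $N_0$ whose lines satisfy (1)--(3) and have the same colour. By Lemma \ref{L:split}, this colour is $\CD$.
\end{claimproof}

Fix such a line $\Lambda$. For a representative $h^*$ of each equivalence class, let $E_{h^*}\sub K^A$ be the space of restrictions to $\Lambda$ of the functions $f'/h^*$, $f'\in V(K)$. It has dimension at most $R$, so by Gaussian elimination the $\CO$-module $E_{h^*}\cap\CO^A$ is generated by $R$ elements. Let
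\[H_m=\sum_{h^*}\st(E_{h^*}\cap\CO^A).\]
This module is generated by $R^2$ elements. By Lemma \ref{L:gauge} and the definition of equivalence:
\begin{itemize}
\item[$(*)$] If $h\in\CP_D$ vanishes nowhere, $f'\in V(K)$, and $f'/h$ has values in $\CO$ on $\Lambda$, then $\st(f'/h)$ is congruent on $\Lambda$, modulo $p^m$, to an element of $H_m$.
\end{itemize}

Now fix $D$, write $f=f_D$, and let $(g,h)$ be the pair chosen for $\Lambda$. We follow the two cases of Lemma \ref{L:dichotomy}.

\vspace{.2cm}
\noindent\textbf{Case (a).} Let $a=\st((f-g)/h)$ on $\Lambda$. It is not constant modulo $p$, it factors through $\pi_D$ by (A2), and $(*)$ applies to it. Choose $i$ and $\kappa$ with $\st(h/\kappa h_{D,i})=1$, and put
\[\psi_x(y)=\frac{f_{\xi(x,0)}(x,y)}{\kappa\, h_{D,i}(x,y)}.\]

We claim that $\psi_x$ has values in $\CO$ and that
\begin{equation}\label{E:psi}
\psi_x\equiv\delta_xa\pmod{p^m}.
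\end{equation}
Let $\xi=\xi(x,0)$, and choose $0\le q<p^m$ congruent to $a(x,0)$. Then $\xi\sub\beta(g+qh,p^mh)$, so $g_\xi$ is defined and $|h_\xi|\le|p^mh|$. Evaluating at a point of $\xi$ gives $|g_\xi-g-qh|\le|p^mh|$ there, and hence everywhere. So $f_\xi/h\equiv (f-g)/h-q$ modulo $p^m$ on $\Lambda$, which proves \eqref{E:psi}.

The function $a$ is symmetric and not constant modulo $p$, so some $\delta_{x_0}a$ is not zero modulo $p$. Choose $y_0$ such that $\psi_{x_0}(y_0)$ is a unit, and for $x\in C$ put $\chi_x=\psi_x(y_0)/\psi_{x_0}(y_0)\in\CO$. By Claim \ref{C:invariance}(3), we have $\psi_x\equiv\chi_x\psi_{x_0}$ modulo $p^m$. By Claim \ref{C:invariance}(2), $\chi_x$ is an $n$-th power, so it is $0$ or $1$ modulo $p^m$. Together with \eqref{E:psi}, this gives conclusion (a).

\vspace{.2cm}
\noindent\textbf{Case (b).} The set $T=\Lambda\setminus\beta(g,h)$ is a non-empty proper union of $D$-fibres of $A$. We show that it is a $D$-square. Suppose that $(x,y')\in T$ and $(x,y)\notin T$. Then $\beta_{\xi(x,y)}\sub\beta(g,h)$, so $(x,y')\notin\beta_{\xi(x,y)}$. By Claim \ref{C:invariance}(1), for every $x_1\in C$ we have $(x_1,y')\notin\beta_{\xi(x_1,y)}$. Thus $\beta_{\xi(x_1,y)}$ is a ball which contains $(x_1,y)$ but not all of $\Lambda$, whence $(x_1,y)\notin T$. So every non-empty column of $T$ contains every other column, as required.

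If $h$ vanishes nowhere, let $G=(f-g)/h$. On $\Lambda$, its values lie in $\CO$ off $T$ and outside $\CO[1/p]$ on $T$. If $h$ vanishes, let $G=(f-g)/\mu_1$, whose support on $\Lambda$ is $T$. In both cases choose $w_0\in\Lambda$ with $|G(w_0)|$ maximal, and put $a=\st(G/G(w_0))$. Then $a(w_0)=1$, the support of $a$ lies in $T$, and $(*)$ applies. This gives conclusion (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:line}]
For each $m$ we have $R^2$ generators of $H_m$ and, for each $D$, a function $a$ and the coefficients expressing it modulo $p^m$ in terms of these generators. All these lie in a fixed compact power of $\zp$. Pass to a subsequence of the $m$ along which they converge and the remaining, finite, data are constant. These data are, for each $D$, the case that holds, the $D$-square, the point $x_0$, and the alternative taken by each $\delta_xa$. Let $\CH$ be the $\qp$-span of the limits of the generators. The limits of the functions $a$ lie in $\CH$ and are as required.
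\end{proof}

\section{Additive functions}

The set $C$ is now allowed to vary. The purpose of this section is to prove:

\begin{proposition}\label{P:additive}
For every formula $\phi$ there is $r$ with the following property. If $\phi$ presents a configuration $(U,\CD)$, then there is a $\qp$-subspace $H\sub\Hom(U,\qp)$, of dimension at most $r$, such that each $D\in\CD$ is contained in the kernel of a non-zero element of $H$.
\end{proposition}

If $U$ is finite, take $C=U$. If $U=\Zz^d$, take $C=\{x\in\Zz^d:\|x\|\le\rho\}$, for the Euclidean norm, where $\rho\geq 1$ is so large that $C$ contains a generating set of each $D\in\CD$. A \emph{unit step} is a vector of norm $1$ in $\Zz^d$. Each non-zero point of $\Zz^d$ can be moved closer to $0$ by a unit step. Hence each point of $C$ can be reached from $0$ by unit steps inside $C$.

\begin{lemma}\label{L:kind a}
Let $a$ be as in Proposition \ref{P:line}(a). Then for some constant $c$, either the support of $a-c$ is a $D$-square, or $a(x,y)-c=e(x+y)$ for a non-zero $e\in\Hom(U,\qp)$ vanishing on $D$.
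\end{lemma}
\begin{proof}
Put $\delta=\delta_{x_0}a$, and recall that $a$ is symmetric. Suppose first that $\delta_{x_1}a=0$ for some $x_1$. Then $a(x_1,y)=c$ for all $y$, so also $a(x,x_1)=c$ for all $x$. Hence
\[a(x,y)-c=\delta_xa(y)-\delta_xa(x_1).\]
For each $x$ this function of $y$ is either $0$ or $\delta(y)-\delta(x_1)$. So the non-empty columns of the support of $a-c$ are all equal. This support is a non-empty proper union of $D$-fibres, hence a $D$-square.

Otherwise $\delta_xa=\delta$ for all $x$. With $c=a(0,0)$, symmetry gives $a(x,y)-c=\delta(x)+\delta(y)$. If $x,y,x+y\in C$ then $a(x,y)=a(x+y,0)$, so $\delta(x+y)=\delta(x)+\delta(y)$. Thus $\delta$ is the restriction of a homomorphism $e:U\to\qp$. This is immediate if $U$ is finite, and follows by induction on the number of unit steps if $U=\Zz^d$. As $a$ is not constant, $e\neq0$. For $z\in D\cap C$ we have $a(z,0)=a(0,0)$, so $e$ vanishes on $D$.
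\end{proof}

\begin{lemma}\label{L:squares}
If $U$ is finite, there are no $D$-squares. If $U=\Zz^d$ and $\rho$ is large enough, then for every $x\in C$ there is a non-zero homomorphism $e_x:U\to\Zz$ which vanishes on every $D\in\CD$ admitting a $D$-square $P\times P$ with $x\in P$.
\end{lemma}
\begin{proof}
Let $P\times P$ be a $D$-square and $x\in P$. By considering points in the $D$-fibre of $(x,x)$, we see:
\begin{enumerate}
\item If $x+z$ and $x-z$ lie in $C$, then both lie in $P$.
\item If $z\in D$ and $x+z\in C$, then $x+z\in P$.
\end{enumerate}
If $U$ is finite, (1) gives $P=C$, a contradiction. So let $U=\Zz^d$. By (1), $0\notin P$. If a point of $P$ of minimal norm had norm at most $\rho-1$, then (1), applied to a suitable unit step, would give a point of $P$ of smaller norm. Hence all points of $P$ have norm greater than $\rho-1$. By (2), the distance from $x$ to $D$ is therefore greater than $\rho-1$.

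Let $\CD'\sub\CD$ be a subfamily spanning $\Rr^d$. No non-zero vector is orthogonal to all its members. By compactness of the sphere there is $\eta>0$ such that every $x\in\Rr^d$ is within distance $(1-\eta)\|x\|$ of the real span of some $D\in\CD'$. Each $D$ is cocompact in its real span. So there is $\eta'$, independent of $\rho$, such that every $x\in C$ is within distance $(1-\eta)\rho+\eta'$ of some $D\in\CD'$. For large $\rho$ this is less than $\rho-1$.

There are finitely many subfamilies $\CD'$. Hence, for large $\rho$ and every $x\in C$, the groups $D$ in the statement do not span $\Rr^d$. They generate a subgroup of infinite index in $\Zz^d$, which gives $e_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:additive}]
Choose $C$ as in Lemma \ref{L:squares}. Let $\CH'$ be the span of the constants and of the space $\CH$ from Proposition \ref{P:line}, and let
\[H_0=\{e\in\Hom(U,\qp):\text{ the function }(x,y)\mapsto e(x+y)\text{ lies in }\CH'\}.\]
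Since $C$ contains $0$ and generates $U$, we have $\dim H_0\le\dim\CH'\le R^2+1$. By Lemma \ref{L:kind a}, for each $D$ either a non-zero element of $H_0$ vanishes on $D$, or a non-zero element of $\CH'$ is supported in a $D$-square. If $U$ is finite, the second case does not occur and we take $H=H_0$.

Otherwise, choose at most $R^2+1$ points $(x_j,y_j)\in A$ such that no non-zero element of $\CH'$ vanishes at all of them. In the second case the $D$-square contains some $(x_j,y_j)$, so $e_{x_j}$ vanishes on $D$. Let $H$ be spanned by $H_0$ and the $e_{x_j}$. The proposition holds with $r=2(R^2+1)$.
\end{proof}

\begin{corollary}\label{C:vector}
For every prime $\ell$, the graph of addition of an infinite $\mathbb F_\ell$-vector space is not traced.
\end{corollary}
\begin{proof}
Such a space contains $(\Zz/\ell\Zz)^N$ for every $N$. So a formula tracing its addition presents $(\Zz/\ell\Zz,\{0\})$, the configuration whose only subgroup is the trivial one. But $\Hom(\Zz/\ell\Zz,\qp)=0$, contradicting Proposition \ref{P:additive}.
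\end{proof}

\section{From additive functions to places}

In this section $F$ is an infinite field, and $\phi$ is a formula tracing the relation in Theorem \ref{T:2}(1). Let $r$ be given by Proposition \ref{P:additive}. The field $\qp$ has finitely many extensions of degree less than $r$ in a fixed algebraic closure. Let $L$ be their compositum. We prove:

\begin{proposition}\label{P:place}
$F$ has a place to $L$.
\end{proposition}

\subsection{Bilinear forms of small rank}

\begin{lemma}\label{L:presents}
Let $U\le F^2$ be finitely generated and $S\sub F$ finite. For $\lambda\in S$ put $D_\lambda=\{(x,y)\in U:y=\lambda x\}$. If all $D_\lambda$ are proper, then $\phi$ presents $(U,\{D_\lambda:\lambda\in S\})$. Consequently, $F$ has characteristic $0$.
\end{lemma}
\begin{proof}
Write the elements of $U^N$ as pairs $(x,y)$ with $x,y\in F^N$. Two of them lie in the same coset of $D_\lambda^N$ exactly when they give the same value of $y-\lambda x$. Let $X\sub U^N$ be finite. Since $F$ is infinite, some $F$-linear form $\gamma:F^N\to F$ is injective on the finite set
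\[\{y-\lambda x:(x,y)\in X+X,\ \lambda\in S\}.\]
Send $(x,y)\in X$ to $(\gamma(x),\gamma(y))\in F^2$, and send the coset of $D_\lambda^N$ through $(x,y)\in X+X$ to $(\lambda,\gamma(y-\lambda x))$. Composing with the maps that trace the relation gives the required tuples.

If $F$ had characteristic $\ell>0$, then $U=\{0\}\times\mathbb F_\ell$ and $S=\{0\}$ would contradict Proposition \ref{P:additive}.
\end{proof}

The next proof uses an observation of Flanders, \cite{Fla}, on linear spaces of singular matrices.

\begin{lemma}\label{L:rank}
Let $E\neq 0$ be a finite-dimensional $\Qq$-subspace of $F$, and let $W$ be the span of the products $ac$ with $a,c\in E$. There is a non-zero $\Qq$-linear map $\epsilon:W\to\qp$ such that the bilinear form on $E\otimes\qp$ given by $(a,c)\mapsto\epsilon(ac)$ has rank less than $r$.
\end{lemma}
\begin{proof}
Fix a basis of $E$, and let $Z$ be the set of $(a,b)\in E^2$ all of whose coordinates lie in $\{1,\dots,r+1\}$. Let $U$ be the subgroup generated by a basis of $W\times W$, and let $S=\{b/a:(a,b)\in Z\}$. Each $D_\lambda$ is proper, since $U$ meets $\{0\}\times W$ non-trivially. Let $H$ be given by Lemma \ref{L:presents} and Proposition \ref{P:additive}. We view its elements as pairs $e=(e_1,e_2)$ of $\Qq$-linear maps $W\to\qp$. For $(a,b)\in E^2$ define
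\[T_{a,b}:H\to\Hom_\Qq(E,\qp),\qquad T_{a,b}(e)(c)=e_1(ac)+e_2(bc).\]

If $(a,b)\in Z$ and $c\in E$, then a non-zero integer multiple of $(ac,bc)$ lies in $D_{b/a}$. So $T_{a,b}$ is not injective. The minors of $T_{a,b}$ of size $\dim H$ are polynomials of degree at most $r$ in the coordinates of $(a,b)$. They vanish on $Z$, hence identically, and no $T_{a,b}$ is injective.

Let $T_0$ have maximal rank in this family, and take $0\neq e\in\ker T_0$. We claim that $T(e)\in\operatorname{im}T_0$ for every $T$ in the family. If not, choose $v_i\in H$ such that the $T_0(v_i)$ form a basis of $\operatorname{im}T_0$. For all but finitely many $q\in\Qq$, the vectors $(T_0+qT)(v_i)$ and $(T_0+qT)(e)=qT(e)$ are linearly independent. This contradicts the choice of $T_0$.

Let $\epsilon$ be a non-zero one of $e_1,e_2$. Applying the claim to the maps $T_{a,0}$, or to the maps $T_{0,a}$, shows that all the functionals $c\mapsto\epsilon(ac)$ lie in $\operatorname{im}T_0$. This space has dimension less than $r$.
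\end{proof}

\subsection{Points of small degree}
Passing from a form of small rank to a finite scheme is a standard step in the theory of catalecticant matrices, see \cite{IK}. It rests on the following special cases of theorems of Macaulay and Gotzmann.

\begin{fact}\cite[Theorems 4.2.10 and 4.3.3]{BH}\label{F:Gotzmann}
Let $J$ be a homogeneous ideal in a polynomial ring $P$ over a field, and let $h(j)=\dim (P/J)_j$. If $j\geq 1$ and $h(j)\le j$, then $h(j+1)\le h(j)$. If, in addition, $h(j+1)=h(j)$ and $J$ is generated in degrees at most $j$, then $h(i)=h(j)$ for all $i\geq j$.
\end{fact}

\begin{lemma}\label{L:point}
Let $Y\sub\Pp^M_\Qq$ be the Zariski closure over $\Qq$ of a point $[c_0:\dots:c_M]\in\Pp^M(F)$. Then $Y(L)\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $I\sub\Qq[X_0,\dots,X_M]$ be the homogeneous ideal of $Y$. Choose $n\geq r$ such that $I$ is generated in degrees at most $n$. Apply Lemma \ref{L:rank} to the span $E$ of the monomials of degree $n$ in $c_0,\dots,c_M$. Put $P=\qp[X_0,\dots,X_M]$. We may view $\epsilon$ as a non-zero linear form on $P_{2n}$ vanishing on $I_{2n}$. Define a homogeneous ideal $J\supseteq I$ of $P$ by
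\[J_j=\{q\in P_j:\epsilon(qP_{2n-j})=0\}\quad (j\le 2n),\qquad J_j=P_j\quad(j>2n).\]
The Hilbert function $h$ of $P/J$ satisfies $h(n)<r$, and $h(j)\geq1$ for $j\le2n$. By Fact \ref{F:Gotzmann} it is non-increasing from $n$ on. Since $n\geq r$, there is $j$ with $n\le j<2n$ and $h(j)=h(j+1)$.

Let $J'$ be the ideal generated by $J_j$, and $h'$ the Hilbert function of $P/J'$. Then $h'(j)=h(j)$ and $h'(j+1)\geq h(j+1)$. By both parts of Fact \ref{F:Gotzmann}, $h'(i)=h(j)$ for all $i\geq j$. So $J'$ defines a finite scheme over $\qp$ of length $h(j)$, with $1\le h(j)<r$. As $I_j\sub J'$, this scheme lies in $Y_{\qp}$. Any of its closed points has degree less than $r$, and so gives a point of $Y(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:place}]
For a non-empty finite $S\sub F$, let $Y_S\sub(\Pp^1)^S$ be the Zariski closure over $\Qq$ of the point $(c)_{c\in S}$. By Lemma \ref{L:point} and the Segre embedding, $Y_S(L)$ is non-empty. It is compact, and for $S\sub S'$ the projection maps $Y_{S'}(L)$ into $Y_S(L)$. So the inverse limit of these sets is non-empty.

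An element of the limit is a map $\pi:F\to L\cup\{\infty\}$ preserving all multi-homogeneous equations over $\Qq$. In particular $\pi(0)=0$ and $\pi(1)=1$. If $\pi(a)$ and $\pi(b)$ are finite, then $\pi(a\pm b)=\pi(a)\pm\pi(b)$ and $\pi(ab)=\pi(a)\pi(b)$. If $\pi(a)=\infty$, then $\pi(a^{-1})=0$. Thus $\pi$ is a place.
\end{proof}

\section{Trace definable fields}

We now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{T:2}]
The implication $(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ is Proposition \ref{P:place}.

$(3)\Rightarrow(4)$. The place gives a valuation on $F$ whose residue field embeds in a finite extension $L$ of $\qp$. Extend $F$ to a henselian valued field $\widetilde F$ with residue field $L$ and divisible value group. The residue characteristic is $0$, so $L$ lifts to a subfield of $\widetilde F$. Composing with the $p$-adic valuation of $L$ gives a henselian valuation on $\widetilde F$ whose value group is a $\Zz$-group, with the same residue field and the same ramification as $L$. By model completeness of $p$-adically closed fields of a given $p$-rank, \cite[Theorem 5.1]{PR}, we have $L\prec\widetilde F$.

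$(4)\Rightarrow(2)$. A field elementarily equivalent to $L$ embeds in $L\otimes_{\qp}K'$ for a sufficiently saturated $K'\succ\qp$. Let $\tau$ send an element of $F$ to its coordinates in a $K'$-basis. Polynomial equations over $F$ become systems of polynomial equations over $K'$.
\end{proof}

\begin{theorem}\label{T:main}
Let $F$ be an infinite field, locally trace definable in $\Th(\qp)$.
\begin{enumerate}
\item $F$ has characteristic $0$ and has a definable valuation ring $\CO_F$ with $\CO_F/p\CO_F$ finite and non-zero.
\item $\qp$ is trace definable in $\Th(F)$.
\item If $F$ is trace definable in $\Th(\qp)$, then it is trace equivalent to $\qp$, and $F\equiv L((t^\Gamma))$ with $[L:\qp]$ finite and all $\Gamma/n\Gamma$ finite, $n\geq 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Every relation definable in $F$ is traced. By Theorem \ref{T:2}, $F$ is a subfield of a field $\widetilde F$ elementarily equivalent to a finite extension of $\qp$. Let $\widetilde\CO$ be the $p$-adic valuation ring of $\widetilde F$, and put $\CO_F=F\cap\widetilde\CO$. Then $\CO_F/p\CO_F$ is a subring of the finite non-zero ring $\widetilde\CO/p\widetilde\CO$. It remains to prove that $\CO_F$ is definable.

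For a prime $\ell$, the relation $xy/z\in(F^\times)^\ell$ is definable, hence traced. Choosing coset representatives, we see that the group law of the $\mathbb F_\ell$-vector space $F^\times/(F^\times)^\ell$ is traced. By Corollary \ref{C:vector} this group is finite. It follows that $F^\times/(F^\times)^n$ is finite for all $n\geq1$.

Choose a prime $\ell\neq p$ larger than the absolute ramification index of $\widetilde F$. The group $G=F^\times\cap(\widetilde F^\times)^\ell$ is a finite union of cosets of $(F^\times)^\ell$, so it is definable in $F$. We now use Julia Robinson's formula:
\[x\in\CO_F\iff 1+px^\ell\in G\qquad(x\in F).\]
The implication from left to right is Hensel's lemma in $\widetilde F$. If $x\notin\CO_F$, then $1+px^\ell$ has the same valuation as $px^\ell$, which is not divisible by $\ell$ in the value group of $\widetilde F$.

(2) Let $(F^*,\CO^*)$ be an $\aleph_1$-saturated elementary extension of $(F,\CO_F)$, and let $I=\bigcap_mp^m\CO^*$. By saturation, $\CO^*/I=\varprojlim\CO^*/p^m\CO^*$. This is a complete discrete valuation ring of characteristic $0$ with finite residue field. So its fraction field $L$ is a finite extension of $\qp$. The ideal $I$ is the preimage of a final segment of the value group, so it is externally definable. Hence the Shelah completion of $F^*$ interprets $L$. As $F^*$ is NIP, Fact \ref{F:trace} shows that $L$, and therefore $\qp$, is trace definable in $\Th(F)$.

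(3) Trace equivalence follows from (2). By Fact \ref{F:trace}(1), $F$ has finite dp-rank, and so does $(F,\CO_F)$, since $\CO_F$ is definable. By a theorem of Johnson, \cite[Theorem 1.1]{Joh}, every valued field of finite dp-rank is henselian. So the coarsening $\CO^*[1/p]$ is a henselian valuation ring of $F^*$. Its residue field is $L$. Let $\Gamma$ be its value group. The Ax--Kochen--Ershov theorem gives $F\equiv F^*\equiv L((t^\Gamma))$. Finally, $\Gamma/n\Gamma$ is a quotient of the finite group $(F^*)^\times/((F^*)^\times)^n$.
\end{proof}

As a special case, we obtain the remaining assertion of Theorem \ref{T:1}, in a stronger form.

\begin{corollary}
Let $F$ be algebraically closed, or more generally an infinite field in which $p$ has an $n$-th root for infinitely many $n$. Then the relation $y+y'=\lambda(x+x')+c$ on $F$ is not traced. In particular, $F$ is not locally trace definable in $\Th(\qp)$.
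\end{corollary}
\begin{proof}
Otherwise, by Theorem \ref{T:2}, $F$ embeds in a field elementarily equivalent to a finite extension of $\qp$. In such a field $p$ has an $n$-th root only if $n$ divides the absolute ramification index.
\end{proof}

\end{document}
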